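\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb, mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\OK{\mathcal{O}_K}
\newcommand\Op{\mathcal{O}_{\mathfrak{p}}}
\newcommand\N{\mathfrak{N}}
\newcommand\afr{\mathfrak{a}}
\newcommand\bfr{\mathfrak{b}}
\newcommand\cfr{\mathfrak{c}}
\newcommand\efr{\mathfrak{e}}
\newcommand\gfr{\mathfrak{g}}
\newcommand\nfr{\mathfrak{n}}
\newcommand\pfr{\mathfrak{p}}
\newcommand\afrb{{\underline{\mathfrak{a}}}}
\newcommand\bfrb{{\underline{\mathfrak{b}}}}
\newcommand\Cs{\mathscr{C}}
\newcommand\Ks{\mathscr{K}}
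\newcommand\Ps{\mathscr{P}}
\newcommand\Rs{\mathscr{R}}
\newcommand\ddd{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Quintic del Pezzo surfaces over number fields]
{A short proof of Manin's conjecture for split quintic del Pezzo surfaces over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bernert and Derenthal that split smooth quintic del Pezzo surfaces over number fields satisfy Manin's conjecture, and we reduce the error term to $O(B(\log B)^3)$. After sorting the rational points by the heights of five cross-ratios, we count them in lattices with explicit short vectors, using only classical facts about ideals and units.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a split smooth del Pezzo surface of degree $5$ over a number field $K$ of degree $d$, and let $U$ be obtained from $X$ by removing its ten lines. For the anticanonical heights $H$ described below, Bernert and Derenthal \cite{BD25a} showed that
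\[
N_{U,H}(B):=|\{x\in U(K): H(x)\le B\}|\sim c_{X,H}B(\log B)^4,
\]
with a relative error of $O((\log\log B)^{-1/(3d+1)})$. This confirms the conjecture of Manin \cite{FMT89} with the constant of Peyre \cite{Pey95}. In this article, we give a simpler proof, in which the relative error is $O(1/\log B)$.

Over $\QQ$, upper bounds go back to Manin and Tschinkel \cite{MT93} and to unpublished work of Salberger, and the asymptotic formula is due to de la Bret\`eche \cite{Bre02}. Browning \cite{Bro22} reached the relative error $O(\log\log B/\log B)$ by means of conic fibrations. Bernert and Derenthal \cite{BD25b} recovered this error term with a shorter version of their argument, for $K=\QQ$ and one symmetric height. To our knowledge, the removal of the factor $\log\log B$ is new even in that case.

In other directions, Bernert, Derenthal and Wilsch \cite{BDW26} build on \cite{BD25a} to obtain equidistribution, and hence the asymptotic formula for all anticanonical heights. Heath-Brown and Loughran \cite{HBL25} treat nonsplit surfaces with a conic bundle over $\QQ$, and Bernert, Faisant and Glas \cite{BFG26} prove function field and motivic analogues.

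\subsection{Height functions}

We realize $X$ as the blow-up of $\PP^2_K$ in
\[
p_1=(1:0:0),\quad p_2=(0:1:0),\quad p_3=(0:0:1),\quad p_4=(1:1:1),
\]
and we identify $U$ with the complement in $\PP^2_K$ of the six lines joining these points. Let $\Ps$ be a finite set of cubic forms over $\OK$ that spans the $K$-vector space of cubic forms vanishing at $p_1,\dots,p_4$. We assume the equality of ideals
\begin{equation}\label{eq:gcd}
\gcd_{P\in\Ps}P(y)=\frac{\gcd(y_2,y_3)\gcd(y_1,y_3)\gcd(y_1,y_2)\gcd(y_1-y_2,y_1-y_3)}{\gcd(y_1,y_2,y_3)}
\end{equation}
whenever $y\in K^3$ represents a point $x\in U(K)$. Then we call
\[
H(x):=\prod_v M_v(y),\qquad\text{where}\quad M_v(y):=\max_{P\in\Ps}|P(y)|_v,
\]
an \emph{admissible} height. Every height considered in \cite{BD25a} is of this form. For $v\mid\infty$, we put $V_v:=\vol\{y\in K_v^3: M_v(y)\le 1\}$.

\subsection{The main result}

\begin{theorem*}
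For every admissible height $H$ and all $B\ge 3$,
\[
N_{U,H}(B)=c_{X,H}B(\log B)^4+O\bigl(B(\log B)^3\bigr).
\]
The leading constant is Peyre's, namely
\[
c_{X,H}=\frac{1}{144}\cdot\frac{\rho_K^5}{|\Delta_K|}\prod_v\omega_v,
\qquad
\rho_K:=\frac{2^{r_1}(2\pi)^{r_2}R_Kh_K}{|\mu_K|\cdot|\Delta_K|^{1/2}},
\]
with
\[
\omega_v:=\begin{cases}
\bigl(1-\frac1{\N\pfr}\bigr)^5\bigl(1+\frac5{\N\pfr}+\frac1{\N\pfr^2}\bigr),&\text{$v=\pfr$ finite,}\\[2pt]
\frac32V_v,&\text{$v$ real,}\\[2pt]
\frac{12}{\pi}V_v,&\text{$v$ complex.}
\end{cases}
\]
\end{theorem*}

\subsection{Overview of the proof}

We keep the outer frame of \cite{Bre02,BD25a}. A fivefold symmetry selects one of the five contractions $X\to\PP^2$. Then one fixes the four ideals $\afr_i$ modulo which a point coincides with the $p_i$, counts lattice points, and sums over the $\afr_i$. The idea of cutting off the archimedean cusps at a level $W$, and the change of variables in Lemma~\ref{lem:symmetry}, also come from \cite{BD25a}. The proof becomes short through three changes.

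First, we use the classical description of $U$ as the space of five distinct points $(\infty,t_1,\dots,t_4)$ on $\PP^1$, and we select the contraction by asking which of the five cross-ratios has the largest Weil height. The cross-ratios are the conic fibrations used in \cite{Bro22}, although we never count in their fibres; a related decomposition of the nef cone appears in \cite{BFG26}. Our condition treats all places alike, and it says that the boxes in which we count have volume $\gg1$. A box count (Lemma~\ref{lem:box}) therefore gives an upper bound of the right order, including in the cusps. We need neither a universal torsor nor its twists.

Second, the lattice attached to the $\afr_i$ visibly contains $\afr_j\afr_k\afr_l\cdot p_i$ for each $i$. This bounds its covering radius, so lattice points are counted by tiling. This step replaces the use of o-minimal structures in \cite{BD25a}.

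Third, we sieve for each choice of the $\afr_i$ separately, with one M\"obius variable where \cite{BD25a,BD25b} have eight. Large primes are removed in the manner of Ekedahl \cite{Eke91}, by a second application of Lemma~\ref{lem:box}. This replaces the passage to points of smaller height, the count without coprimality conditions and the divisor bounds in those papers. It also lets all truncation parameters depend on the $\afr_i$, which is the source of the better error term.

\subsection{Plan of the article}

Section~\ref{sec:conjecture} identifies $c_{X,H}$ with Peyre's constant and is not used afterwards. Section~\ref{sec:parameterization} introduces the coordinates and the symmetry. In Section~\ref{sec:restrictions}, we prove the upper bound and pass to a bounded region. Section~\ref{sec:main} contains the lattice point count, the sieve and the summation over the $\afr_i$.

\subsection{Notation and conventions}

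The symbols $\OK,r_1,r_2,h_K,R_K,\Delta_K$ have their usual meaning, and $\mu_K$ is the group of roots of unity in $K$. We write $\N$ for the norm of a fractional ideal, $\pfr$ for a nonzero prime ideal, $q$ for $\N\pfr$, and $\mu$ for the M\"obius function on ideals. We fix a set $\Cs$ of representatives of the ideal classes.

The absolute value $|\xi|_v$ is the factor by which $\xi$ scales Haar measure on $K_v$, so the product formula holds. For $v\mid\infty$, let $d_v=[K_v:\RR]$. Volumes in $K_\infty=\prod_{v\mid\infty}K_v$ refer to Lebesgue measure on $\RR$ and on $\CC=\RR^2$. Implied constants depend only on $K$ and $\Ps$. The letters $i,j,k,l$ denote distinct elements of $\{1,2,3,4\}$.

The proof of the asymptotic formula uses the following four classical facts (see \cite[Chapters V and VI]{Lan94}). Here $\bfr$ is a nonzero fractional ideal.

\begin{itemize}
\item[(K1)] The lattice $\bfr\subset K_\infty$ has covolume $2^{-r_2}|\Delta_K|^{1/2}\N\bfr$ and covering radius $O(\N\bfr^{1/d})$. Indeed, Minkowski's theorem gives $0\ne\xi\in\bfr$ whose conjugates are all $O(\N\bfr^{1/d})$, and $\bfr\supset\xi\OK$.

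\item[(K2)] Let $Z_v>0$ for $v\mid\infty$, and let $m=\N\bfr^{-1}\prod_{v\mid\infty}Z_v$. There are $O(m)$ nonzero $\xi\in\bfr$ with $|\xi|_v\le Z_v$ for all $v\mid\infty$, and there are none if $m<1$. Indeed, nonzero elements of $\bfr$ satisfy $\prod_{v\mid\infty}|\xi|_v\ge\N\bfr$, so for $m\ge1$ the box can be cut into $O(m)$ pieces, each too small to contain two elements.

\item[(K3)] The map $\xi\mapsto(\log|\xi|_v)_{v\mid\infty}$ on $\OK^\times$ has kernel $\mu_K$, and its image is a lattice in the hyperplane of vectors with coordinate sum $0$. Let $F$ be a half-open fundamental parallelotope of this lattice, and let $\delta=(d_v/d)_{v\mid\infty}$. Then $F+[0,1]\delta$ has volume $R_K$.

\item[(K4)] For $Z\ge1$, there are $\rho_KZ+O(Z^{1-1/d})$ nonzero ideals of norm at most $Z$. By partial summation, $\sum_{\log\N\nfr\in J}\N\nfr^{-1}=\rho_K\vol(J)+O(1)$ for all bounded intervals $J\subset\RR_{\ge0}$.
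\end{itemize}

\section{The Manin--Peyre conjecture}\label{sec:conjecture}

The geometric Picard group of $X$ is $\ZZ^5$ with trivial Galois action, and $\alpha(X)=1/144$ by \cite[\S1.3]{Bre02}. Peyre's constant \cite{Pey95} is therefore
\[
\frac1{144}\cdot\frac{\rho_K^5}{|\Delta_K|}\prod_{v\mid\infty}\tau_v\prod_\pfr\Bigl(1-\frac1q\Bigr)^5\tau_\pfr,
\qquad
\tau_v=\int_{K_v^2}\frac{\mathrm{d}u_2\ddd u_3}{M_v(1,u_2,u_3)}.
\]
In $\tau_v$, the measure on $\CC$ is twice Lebesgue measure, and the ring of integers $\Op\subset K_\pfr$ has measure $1$.

For $v\mid\infty$, substitute $y=\xi\cdot(1,u_2,u_3)$ in the definition of $V_v$. The Jacobian is $|\xi|_v^2$. Its integral over $|\xi|_v^3\le1/M$ is $2/(3M)$ for real $v$ and $\pi/(3M)$ for complex $v$. Thus $V_v=\frac23\tau_v$ or $V_v=\frac{\pi}{12}\tau_v$, respectively, which means $\tau_v=\omega_v$.

For $v=\pfr$, condition \eqref{eq:gcd} determines $M_\pfr$ on $K_\pfr^3$ by continuity. We split $\PP^2(K_\pfr)$ into its $q^2+q+1$ residue discs. If a disc contains no $p_i$, then $M_\pfr=1$ on its primitive vectors, and it contributes $q^{-2}$. The disc around $p_1$, and by symmetry the disc around each $p_i$, contributes
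\[
\int_{(\pfr\Op)^2}\frac{\mathrm{d}u_2\ddd u_3}{\max(|u_2|_\pfr,|u_3|_\pfr)}=\sum_{n\ge1}(1-q^{-2})q^{-n}=\frac{q+1}{q^2}.
\]
Hence $\tau_\pfr=1+5/q+1/q^2$, and Peyre's constant equals $c_{X,H}$.

\section{Parameterization and symmetry}\label{sec:parameterization}

\subsection{Four points on a line}

For $t=(t_1,\dots,t_4)$, write $t_{ij}=t_i-t_j$. We identify $K^4/K(1,1,1,1)$ with $K^3$ via $y=(t_{14},t_{24},t_{34})$, and likewise over $K_v$ and $K_\infty$. Then $p_i$ is represented by the $i$-th unit vector $e_i$, and the six lines are given by $t_{ij}=0$. We call $t$ \emph{regular} if all $t_{ij}$ are invertible. Thus $U(K)$ is the set of regular $t\in K^3$ up to scaling.

For $t\in K^3$, let $\cfr(t)$ be the fractional ideal generated by all six differences, and let $\cfr_i(t)$ be the one generated by $t_{jk},t_{jl},t_{kl}$. The right-hand side of \eqref{eq:gcd} is $\cfr_1(t)\cdots\cfr_4(t)\cfr(t)^{-1}$. For any place $v$ and regular $t\in K_v^3$, put
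\begin{gather*}
D_v=\max_{i,j}|t_{ij}|_v,\qquad
D_{i,v}=\max(|t_{jk}|_v,|t_{jl}|_v,|t_{kl}|_v),\qquad
w_{i,v}=\frac{D_v}{D_{i,v}}\ge1,\\
Q_v=\max(|t_{12}t_{34}|_v,|t_{13}t_{24}|_v,|t_{14}t_{23}|_v).
\end{gather*}
The number $w_{i,v}$ is large when the point is $v$-adically close to $p_i$.

\begin{lemma}\label{lem:local}
For every regular $t\in K_v^3$, there is an index $i$ such that
\[
w_{j,v}\asymp1\quad\text{for all }j\ne i,\qquad Q_v\asymp D_vD_{i,v},\qquad M_v\asymp D_v^2D_{i,v}.
\]
For finite $v$, these relations are equalities.
\end{lemma}

\begin{proof}
We drop $v$ from the notation. Label the indices so that $|t_{12}|$ is the smallest of the six distances and $D_4\le D_3$. The two longest sides of a triangle are comparable, and they are equal if $v$ is finite. Hence $|t_{13}|\asymp|t_{23}|\asymp D_4$ and $|t_{14}|\asymp|t_{24}|\asymp D_3$. Since $t_{34}=t_{14}-t_{13}$, we get $D_3\asymp D$. Then $D_1\ge|t_{24}|$ and $D_2\ge|t_{14}|$ give $D_1\asymp D_2\asymp D$. Moreover, $DD_4\ge Q\ge|t_{13}t_{24}|\asymp DD_4$.

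For finite $v$, each $\asymp$ above is an equality, and $M=D_1D_2D_3D_4/D=D^2D_4$ by \eqref{eq:gcd} and continuity. Now let $v\mid\infty$. In the coordinates $t_{12},t_{13},t_{14}$, a cubic form vanishing at $p_4$ has no term $t_{14}^3$, so $M\ll D^2D_4$. Conversely, $t_{13}t_{24}^2$ vanishes at all four points and so lies in the span of $\Ps$. This gives $M\gg D^2D_4$.
\end{proof}

Let $t$ represent $x\in U(K)$. The integral ideals $\afr_i=\cfr_i(t)\cfr(t)^{-1}$ depend only on $x$, and they are pairwise coprime by Lemma~\ref{lem:local}. A \emph{type} is a quadruple $\afrb=(\afr_1,\dots,\afr_4)$ of pairwise coprime nonzero ideals; thus every point has a type. We write
\[
a_i=\N\afr_i,\qquad a=a_1a_2a_3a_4,\qquad w_i=\prod_{v\mid\infty}w_{i,v},\qquad w=w_1w_2w_3w_4,
\]
and we note that $a_i=\prod_\pfr w_{i,\pfr}$. By the product formula, the Weil heights
\[
h=\prod_vD_v,\qquad h_0=\prod_vQ_v,\qquad h_i=\prod_vD_{i,v}
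\]
depend only on $x$ and are at least $1$. Here $h_0,\dots,h_4$ are the heights of the five cross-ratios of $(\infty,t_1,\dots,t_4)$. Multiplying the relations of Lemma~\ref{lem:local} over all places gives
\begin{equation}\label{eq:heights}
h_i=\frac{h}{a_iw_i},\qquad h_0\asymp\frac{h^2}{aw},\qquad H\asymp\frac{h^3}{aw}.
\end{equation}
In particular,
\begin{equation}\label{eq:ai}
a_i\le h\le hh_0\ll H.
\end{equation}
From \eqref{eq:gcd} and Lemma~\ref{lem:local}, we also obtain
\begin{equation}\label{eq:archimedean}
H(x)=\frac{\prod_{v\mid\infty}M_v(t)}{a\,\N\cfr(t)^3},\qquad w\asymp\prod_{v\mid\infty}\frac{D_v^3}{M_v}.
\end{equation}
Each factor of the last product is $\gg1$ and is invariant under scaling of $t$.

\subsection{Symmetry}

\begin{lemma}\label{lem:symmetry}
For each $i$, there is an involution $s_i$ of $U(K)$ that exchanges $h_0$ with $h_i$ and preserves $h_j,h_k,h_l$. The height $H\circ s_i$ is admissible and has the same volumes $V_v$ as $H$.
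\end{lemma}

\begin{proof}
Permutations of $t_1,\dots,t_4$ act through $\GL_3(\ZZ)$. They permute the $p_i$, the $\cfr_i(t)$ and the $h_i$, and they fix $\cfr(t)$ and $h_0$. Hence they preserve admissibility and the $V_v$, and it suffices to treat $i=4$.

Let $s_4(y)=y^{-1}:=(y_1^{-1},y_2^{-1},y_3^{-1})$. The first claim holds because $h_0,h_4,h_1$ are the Weil heights of
\begin{gather*}
(y_1(y_2-y_3):y_2(y_1-y_3):y_3(y_1-y_2)),\\
(y_2-y_3:y_1-y_3:y_1-y_2),\qquad (y_2:y_3:y_2-y_3),
\end{gather*}
and $h_2,h_3$ are analogous to $h_1$.

A cubic form $P$ vanishing at $p_1,\dots,p_4$ has degree at most $2$ in each $y_i$. So $P^*(y)=(y_1y_2y_3)^2P(y^{-1})$ defines an involution on the space of these forms, which permutes the coefficients. The set $\Ps^*=\{P^*:P\in\Ps\}$ has local factors $M_v^*(y)=|y_1y_2y_3|_v^2M_v(y^{-1})$, so it defines $H\circ s_4$. Every $P^*\in\Ps^*$ has integral coefficients and vanishes at each $p_i$, whence $|P^*(y)|_\pfr\le D_\pfr^2\min_iD_{i,\pfr}=M_\pfr(y)$. Thus $M_\pfr^*(y)\le M_\pfr(y)$, and replacing $y$ by $y^{-1}$ gives the reverse inequality. Hence $\Ps^*$ satisfies \eqref{eq:gcd}.

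For $v\mid\infty$, we have $M_v^*=M_v\circ\phi$ with $\phi(y)=|y_1y_2y_3|_v^{2/(3d_v)}y^{-1}$. The map $\phi$ is a continuous automorphism of order $2$ of the group $(K_v^\times)^3$, so it preserves the Haar measure $\mathrm{d}y/|y_1y_2y_3|_v$. It also preserves $|y_1y_2y_3|_v$, and hence Lebesgue measure.
\end{proof}

We call $x\in U(K)$ \emph{reduced} if $h_0\ge h_i$ for all $i$, and \emph{strictly reduced} if $h_0>h_i$ for all $i$. Partition $U(K)$ into five parts according to the first $n\in\{0,\dots,4\}$ for which $h_n$ is maximal. Then $s_n$ (with $s_0=\mathrm{id}$) maps the $n$-th part onto a set $U_0$ that consists of reduced points and contains all strictly reduced points. By Lemma~\ref{lem:symmetry}, the Theorem follows once we show that
\begin{equation}\label{eq:goal}
|\{x\in U_0:H(x)\le B\}|=\tfrac15c_{X,H}B(\log B)^4+O\bigl(B(\log B)^3\bigr)
\end{equation}
for every such set $U_0$ and every admissible $H$. We fix $U_0$ and $H$, and we let $N_\afrb(B)$ be the number of $x\in U_0$ of type $\afrb$ with $H(x)\le B$.

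\section{Restrictions of the counting problem}\label{sec:restrictions}

\subsection{An upper bound}

\begin{lemma}\label{lem:box}
Let $\bfr_1,\dots,\bfr_4$ be nonzero fractional ideals, and let $Z_{i,v}>0$ for all $i$ and $v\mid\infty$. For nonempty $I\subset\{1,2,3,4\}$, put
\[
m_I=\N\Bigl(\bigcap_{i\in I}\bfr_i\Bigr)^{-1}\prod_{v\mid\infty}\min_{i\in I}Z_{i,v}.
\]
The number of regular $t\in K^3$ with $\cfr_i(t)\subset\bfr_i$ and $D_{i,v}\le Z_{i,v}$ for all $i$ and $v\mid\infty$ is
\[
\ll m_{34}(1+m_{124})(1+m_{123}),
\]
and it is zero if $m_{34}<1$.
\end{lemma}

\begin{proof}
Normalize $t_1=0$. The nonzero element $t_{12}$ is subject to the conditions with $i=3,4$. By (K2), there are $O(m_{34})$ choices for $t_2$, and none if $m_{34}<1$.

Now fix $t_2$. The conditions with $i=2,4$ apply to $t_{13}$, and those with $i=1$ apply to $t_{23}$. So the difference $\xi$ of two possible values of $t_3$ satisfies $\xi\in\bfr_i$ and $|\xi|_v\le4Z_{i,v}$ for $i=1,2,4$. By (K2), there are $O(1+m_{124})$ choices for $t_3$. In the same way, there are $O(1+m_{123})$ choices for $t_4$.
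\end{proof}

\begin{prop}\label{prop:upper}
For every type $\afrb$ and all $B,W>0$, the number of reduced points of type $\afrb$ with $H\le B$ and $w\ge W$ is $O(W^{-1/2}B/a)$.
\end{prop}

\begin{proof}
Sort these points into classes according to the nonnegative integers $\lfloor\log w_{i,v}\rfloor$, for all $i$ and $v\mid\infty$. Consider a nonempty class, let $w_{i,v},w_i,w$ denote the values at one of its points, and put $Z=(Baw)^{1/3}$. By \eqref{eq:heights}, all points of the class have $h\ll Z$. By (K3), each of them has a representative $t$ with $\cfr(t)=\cfr\in\Cs$ and $D_v\ll Z^{d_v/d}$ for all $v\mid\infty$.

For each $\cfr\in\Cs$, we apply Lemma~\ref{lem:box} with $\bfr_i=\cfr\afr_i$ and suitable $Z_{i,v}\asymp Z^{d_v/d}/w_{i,v}$. The $\afr_i$ are pairwise coprime, and $\max_{i\in I}w_{i,v}\asymp\prod_{i\in I}w_{i,v}$ by Lemma~\ref{lem:local}. Therefore,
\[
m_I\asymp\frac{Z}{\prod_{i\in I}a_iw_i}.
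\]
Since our point is reduced, \eqref{eq:heights} gives $m_{ijk}\gg h_0/h_l\ge1$. So the size of the class is
\[
\ll m_{34}m_{124}m_{123}\asymp\frac{Z^3}{(aw)^2}=\frac{B}{aw}\le\frac{B}{aW^{1/2}}\prod_{i}\prod_{v\mid\infty}w_{i,v}^{-1/2}.
\]
The sum over all classes is bounded by a product of convergent geometric series.
\end{proof}

Given $B\ge3$ and a type $\afrb$, we define
\[
Y=(Ba)^{1/3},\qquad T_i=\frac{Y}{a_ja_ka_l}.
\]
Let $T\le T'$ be the smallest and the second smallest of $T_1,\dots,T_4$, counted with multiplicity. By \eqref{eq:heights}, points of type $\afrb$ satisfy
\begin{equation}\label{eq:ratio}
\frac{h_0}{h_i}\asymp T_i\Bigl(\frac HB\Bigr)^{1/3}\frac{w_i}{w^{2/3}}.
\end{equation}
Since $w_i\le w$, a reduced point with $H\le B$ has $w\gg T^{-3}$. Proposition~\ref{prop:upper} now gives
\begin{equation}\label{eq:smallT}
N_\afrb(B)\ll\frac Ba\min(1,T^{3/2}).
\end{equation}
We also have $T_1T_2T_3T_4=B^{4/3}a^{-5/3}$, so that
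\begin{equation}\label{eq:range}
T\ge1\quad\text{implies}\quad a\le B\ \text{ and }\ T\le Y\le B.
\end{equation}

\subsection{Restricting to a bounded region}

From here through Lemma~\ref{lem:large}, we fix $B$ and $\afrb$, and we assume that $T$ exceeds a sufficiently large constant depending on $K$ and $\Ps$. We put
\[
\eta=\frac1{20d^2},\qquad W=T^\eta,\qquad z=W^{8d},
\]
so that $W^{3d}\le T^{1/2}$. On $K_\infty^3$, we use the norm $\|t\|=\max_{v\mid\infty}\max_{i,j}|t_{ij}|_v^{1/d_v}$. For regular $t\in K_\infty^3$, let $\ell(t)=(\log M_v(t))_{v\mid\infty}$. We remove the action of the units as Schanuel does \cite{Sch79}: with $F$ and $\delta$ from (K3), let
\[
\Pi=3F+(-\log W,0]\,\delta,\qquad
\Rs=\{t\in K_\infty^3\text{ regular}:\ell(t)\in\Pi,\ \|t\|\le W\}.
\]
Note that
\begin{equation}\label{eq:Msize}
\ell(t)\in\Pi\quad\text{implies}\quad W^{-1}\ll M_v(t)^{1/d_v}\ll1\quad\text{for all }v\mid\infty.
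\end{equation}
For $\cfr\in\Cs$, put $\lambda=(Y\N\cfr)^{1/d}$ and
\[
S(\cfr)=|\{t\in K^3\cap\lambda\Rs:\cfr_i(t)=\cfr\afr_i\text{ for all }i\}|.
\]

\begin{lemma}\label{lem:restrict}
We have
\[
N_\afrb(B)=\frac1{|\mu_K|}\sum_{\cfr\in\Cs}S(\cfr)+O\Bigl(\frac B{aW}\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\cfr(t)=\cfr_1(t)+\cfr_2(t)$, the equations $\cfr_i(t)=\cfr\afr_i$ hold if and only if $\cfr(t)=\cfr$ and $t$ represents a point of type $\afrb$. The representatives $t$ of a given point with $\cfr(t)\in\Cs$ form one orbit under $\OK^\times$. By (K3), those with $\ell(t)\in3F+\RR\delta$ form one orbit under $\mu_K$. For these, the coordinate sum of $\ell(t/\lambda)$ is $\log(H/B)$, by \eqref{eq:archimedean}. So the main term counts the points of type $\afrb$ with
\begin{equation}\label{eq:bulk}
B/W<H\le B\qquad\text{and}\qquad\|t/\lambda\|\le W.
\end{equation}

For such a point, evaluating the second formula of \eqref{eq:archimedean} at $t/\lambda$ gives $w\ll W^{3d+1}$. Then \eqref{eq:ratio} shows that $h_0/h_i\gg TW^{-2d-1}\ge T^{1/2}$. As $T$ is large, the point is strictly reduced, so it is counted by $N_\afrb(B)$.

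Conversely, a point counted by $N_\afrb(B)$ is reduced. If it violates \eqref{eq:bulk}, then either $H\le B/W$, or else $w\gg W^3$ by \eqref{eq:archimedean} and \eqref{eq:Msize}. By Proposition~\ref{prop:upper}, there are $O(B/(aW))$ such points.
\end{proof}

\section{Estimation of the main contribution}\label{sec:main}

We fix $\cfr\in\Cs$, write $\afr=\afr_1\afr_2\afr_3\afr_4$, and consider the $\OK$-module
\[
\Lambda=\{t\in K^3:\cfr_i(t)\subset\cfr\afr_i\text{ for all }i\}.
\]
We call $t\in\Lambda$ \emph{bad at $\pfr$} if $\cfr_i(t)\subset\pfr\cfr\afr_i$ for some $i$. This depends only on $t$ modulo $\pfr\Lambda$, and $S(\cfr)$ counts the $t\in\Lambda\cap\lambda\Rs$ that are bad at no prime.

\subsection{The local densities}

\begin{lemma}\label{lem:lattice}
The lattice $\Lambda\subset K_\infty^3$ has covolume $8^{-r_2}|\Delta_K|^{3/2}\N\cfr^3a^2$. The proportion $\nu(\pfr)$ of bad classes in $\Lambda/\pfr\Lambda$ is given by
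\[
1-\nu(\pfr)=\begin{cases}
\theta_{0,\pfr}:=1-4q^{-2}+3q^{-3},&\pfr\nmid\afr,\\
\theta_{1,\pfr}:=(1-q^{-1})(1-q^{-2}),&\pfr\mid\afr.
\end{cases}
\]
\end{lemma}

\begin{proof}
We work locally at $\pfr$, with the indices labelled so that $\pfr\nmid\afr_1\afr_2\afr_3$. Let $\gamma,\gamma'$ be local generators of $\cfr,\cfr\afr_4$. Then $\Lambda$ is locally given by
\[
(t_{12},t_{13},t_{14})=(\gamma'u_1,\gamma'u_2,\gamma u_3),\qquad u\in\Op^3.
\]
Hence $\Lambda$ has index $a^2$ in $\cfr\times\cfr\times\cfr$, and (K1) gives its covolume. If $\pfr\nmid\afr_4$, the bad classes form four distinct lines through the origin of $\FF_q^3$, so there are $4q-3$ of them. If $\pfr\mid\afr_4$, they form the union of the line $u_1=u_2=0$ (for $i=4$) and the plane $u_3=0$ (for $i\ne4$).
\end{proof}

We extend $\nu$ multiplicatively to squarefree ideals; from now on, $\efr$ always denotes such an ideal. Put
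\[
\theta(\afrb)=\prod_\pfr(1-\nu(\pfr)),\qquad\sigma(\afr)=\prod_{\pfr\mid\afr}(1+q^{-1/2}).
\]
Since $\nu(\pfr)\le4q^{-2}$ for $\pfr\nmid\afr$ and $\nu(\pfr)\le q^{-1}+q^{-2}$ for $\pfr\mid\afr$, we have
\begin{equation}\label{eq:rankin}
\sum_\efr\nu(\efr)\N\efr^{1/2}=\prod_\pfr\bigl(1+\nu(\pfr)q^{1/2}\bigr)\ll\sigma(\afr).
\end{equation}

Let $\partial_\epsilon\Rs$ be the set of $t\in K_\infty^3$ for which there is a $t'$ with $\|t-t'\|\le\epsilon$ such that exactly one of $t,t'$ lies in $\Rs$.

\begin{lemma}\label{lem:volume}
For $0<\epsilon\ll W^{-4d}$, we have
\[
\vol\Rs=3^{r_1+r_2-1}R_K\prod_{v\mid\infty}V_v+O(W^{-1}),\qquad\vol\partial_\epsilon\Rs\ll W^{-1}.
\]
\end{lemma}

\begin{proof}
Let $v\mid\infty$ and $Z\ge1$. By Lemma~\ref{lem:local}, a regular $t\in K_v^3$ with $M_v\ll1$ and $Z<D_v\le2Z$ has $D_{i,v}\ll Z^{-2}$ for some $i$. In the coordinates $t_{jk},t_{jl},t_{ji}$, we see that these $t$ have volume $O(Z^{-2}\cdot Z^{-2}\cdot Z)$. Dyadic summation shows that $V_v$ is finite and, by \eqref{eq:Msize}, that $\ell^{-1}(\Pi)\setminus\Rs$ has volume $O(W^{-3})$.

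By homogeneity, $\vol\{t\in K_v^3:M_v\le m\}=V_vm$ for all $m>0$. So the image of Lebesgue measure under $\ell$ has density $e^\xi\prod_{v\mid\infty}V_v$ at a point $f+\xi\delta$, where $f$ has coordinate sum $0$. By (K3), this measure gives $\Pi$ the mass
\[
(1-W^{-1})\,3^{r_1+r_2-1}R_K\prod_{v\mid\infty}V_v,
\]
which proves the first claim. Since $e^\xi$ is bounded and integrable on $\xi\le1$, the points within distance $O(W^{-1})$ of the boundary of the parallelotope $\Pi$ have mass $O(W^{-1})$.

Now let $t\in\partial_\epsilon\Rs$, with $t'$ as in the definition; then $\|t\|\le2W$. Those $t$ that lie within $\epsilon$ of the sphere of radius $W$, or of one of the subspaces of nonregular vectors, have volume $O(W^{3d-1}\epsilon)=O(W^{-1})$. For any other $t$, both $t$ and $t'$ are regular of norm at most $W$, and exactly one of $\ell(t),\ell(t')$ lies in $\Pi$. The values of $M_v^{1/d_v}$ at $t$ and $t'$ differ by $O(W^2\epsilon)$, and one of them is $\gg W^{-1}$ by \eqref{eq:Msize}. Hence $\ell(t)$ lies within $O(W^3\epsilon)=O(W^{-1})$ of the boundary of $\Pi$. The second claim follows.
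\end{proof}

\subsection{Counting lattice points}

Let $S_\efr$ be the number of $t\in\Lambda\cap\lambda\Rs$ that are bad at every prime dividing $\efr$, and let
\[
\kappa_0=\frac{8^{r_2}\,3^{r_1+r_2-1}R_K}{|\Delta_K|^{3/2}}\prod_{v\mid\infty}V_v,
\qquad
\kappa=\frac{h_K\kappa_0}{|\mu_K|}=\frac{\rho_K}{3|\Delta_K|}\prod_{v\mid\infty}\omega_v.
\]

\begin{lemma}\label{lem:small}
For $\N\efr\le z^2$, we have $S_\efr=\nu(\efr)\bigl(\kappa_0+O(W^{-1})\bigr)B/a$.
\end{lemma}

\begin{proof}
Since $\cfr_i(e_i)=0$, the lattice $\Lambda$ contains $\cfr\afr_j\afr_k\afr_l\,e_i$ for each $i$. We apply (K1) in the three coordinate directions $e_1,e_2,e_3$. It shows that $\Gamma=\lambda^{-1}\efr\Lambda$ has covering radius
\[
\epsilon\ll\max_i\Bigl(\frac{\N\efr\cdot a_ja_ka_l}{Y}\Bigr)^{1/d}\le\Bigl(\frac{z^2}{T}\Bigr)^{1/d}=W^{16-20d}\le W^{-4d}.
\]
Choose a fundamental domain $\Phi$ for $\Gamma$ inside the ball of radius $\epsilon$ around $0$. For any coset $\Gamma'$ of $\Gamma$, the union of the tiles $t+\Phi$ with $t\in\Gamma'\cap\Rs$ differs from $\Rs$ only within $\partial_\epsilon\Rs$. By Lemma~\ref{lem:volume},
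\[
|\Gamma'\cap\Rs|=\frac{\vol\Rs+O(W^{-1})}{\vol\Phi}=\frac{\kappa_0+O(W^{-1})}{\N\efr^3}\cdot\frac Ba,
\]
where we used Lemma~\ref{lem:lattice} and $\lambda^{3d}=Ba\N\cfr^3$. By the Chinese remainder theorem, $S_\efr$ is a sum of $\nu(\efr)\N\efr^3$ such counts.
\end{proof}

\subsection{The sieve}

\begin{lemma}\label{lem:large}
We have
\[
\sum_{\N\pfr>z}S_\pfr\ll\frac Ba\Bigl(\frac{\sigma(\afr)}W+\frac{\log B}{\sqrt{T'}}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $\pfr$ and an index $i$. We count the regular $t\in\Lambda$ with $\|t\|\le\lambda W$ and $\cfr_i(t)\subset\pfr\cfr\afr_i$. Label the indices so that $i=4$ and $\pfr\nmid\afr_3$. If $\pfr\nmid\afr$, we can also arrange that $T_3\ge T'$. Apply Lemma~\ref{lem:box} with $\bfr_4=\pfr\cfr\afr_4$, with $\bfr_j=\cfr\afr_j$ for $j\ne4$, and with all four bounds at $v$ equal to $(\lambda W)^{d_v}$. Then
\[
m_{34}=\frac{W^dY}{qa_3a_4},\qquad m_{123}=W^dT_4,\qquad m_{124}\le W^dT_3,
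\]
and $m_{124}=W^dT_3/q$ if $\pfr\nmid\afr$. Since $T_3,T_4\ge1$ and $YT_3T_4/(a_3a_4)=B/a$, we obtain
\[
S_\pfr\ll W^{3d}\,\frac Ba\cdot\begin{cases}
q^{-1},&\pfr\mid\afr,\\
q^{-2}+(qT')^{-1},&\pfr\nmid\afr.
\end{cases}
\]
Moreover, if $q>B^2$, then $m_{34}<1$ by \eqref{eq:range}, so $S_\pfr=0$. By (K4), the sum over $\N\pfr>z$ is therefore
\[
\ll W^{3d}\,\frac Ba\Bigl(\frac{\sigma(\afr)}{z^{1/2}}+\frac1z+\frac{\log B}{T'}\Bigr).
\]
It remains to note that $z^{1/2}=W^{4d}$ and $W^{3d}\le\sqrt{T'}$.
\end{proof}

\begin{prop}\label{prop:type}
For $B\ge3$ and every type $\afrb$ with $T\ge1$, we have
\[
N_\afrb(B)=\frac Ba\Bigl(\kappa\,\theta(\afrb)+O\Bigl(\frac{\sigma(\afr)}{T^\eta}+\frac{\log B}{\sqrt{T'}}\Bigr)\Bigr).
\]
\end{prop}

\begin{proof}
For bounded $T$, this follows from \eqref{eq:smallT}, so we may assume that $T$ is large. We use a standard truncation of M\"obius inversion: every squarefree ideal $\gfr\ne\OK$ satisfies
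\[
\Bigl|\sum_{\efr\mid\gfr,\ \N\efr\le z}\mu(\efr)\Bigr|\le|\{\efr\mid\gfr:z<\N\efr\le z^2\}|+|\{\pfr\mid\gfr:\N\pfr>z\}|.
\]
Indeed, if all prime factors of $\gfr$ have norm greater than $z$, the left-hand side is $1$ and the last term is at least $1$. Otherwise, fix $\pfr\mid\gfr$ with $\N\pfr\le z$. For $\efr\mid\gfr\pfr^{-1}$, the terms $\efr$ and $\efr\pfr$ together contribute $0$ unless $\N\efr\le z<\N(\efr\pfr)$, and in that case $\N(\efr\pfr)\le z^2$.

For $t\in\Lambda\cap\lambda\Rs$, let $\gfr$ be the product of the primes at which $t$ is bad. If $\gfr=\OK$, the truncated sum is $1$. Summing over $t$ therefore gives
\[
S(\cfr)=\sum_{\N\efr\le z}\mu(\efr)S_\efr+O\Bigl(\sum_{z<\N\efr\le z^2}S_\efr+\sum_{\N\pfr>z}S_\pfr\Bigr).
\]
We insert Lemmas~\ref{lem:small} and~\ref{lem:large}. By \eqref{eq:rankin}, we have $\sum_\efr\nu(\efr)\ll\sigma(\afr)$ and $\sum_{\N\efr>z}\nu(\efr)\ll\sigma(\afr)z^{-1/2}$. Since $\sum_\efr\mu(\efr)\nu(\efr)=\theta(\afrb)$, this yields
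\[
S(\cfr)=\frac Ba\Bigl(\kappa_0\,\theta(\afrb)+O\Bigl(\frac{\sigma(\afr)}W+\frac{\log B}{\sqrt{T'}}\Bigr)\Bigr).
\]
Now Lemma~\ref{lem:restrict} gives the result.
\end{proof}

\subsection{Completion of the proof}

It remains to sum over the types. Let $L=\log B$.

\begin{lemma}\label{lem:sum}
We have
\[
\sum_{\afrb:\ T\ge1}\frac{\theta(\afrb)}a=\frac{\rho_K^4}{240}\Bigl(\prod_\pfr\omega_\pfr\Bigr)L^4+O(L^3).
\]
\end{lemma}

\begin{proof}
The condition $T\ge1$ says that $(\log a_i)_i$ lies in the polytope
\[
\Ks=\{u\in\RR_{\ge0}^4:2(u_j+u_k+u_l)-u_i\le L\text{ for all }i\}\subset[0,L]^4.
\]
On the part where $u_4$ is the smallest coordinate, substitute $u_j=u_4+u_j'$ for $j\le3$. This gives the simplex $5u_4+2(u_1'+u_2'+u_3')\le L$ in $\RR_{\ge0}^4$. Hence
\[
\vol\Ks=\frac{4L^4}{4!\cdot5\cdot2^3}=\frac{L^4}{240}.
\]

Extend $\theta$ by zero to quadruples of ideals that are not pairwise coprime, and put
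\[
G_\pfr(x_1,\dots,x_4)=\Bigl(\theta_{0,\pfr}+\theta_{1,\pfr}\sum_i\frac{x_i}{1-x_i}\Bigr)\prod_i(1-x_i).
\]
The first factor is the generating series of the local factors of $\theta$ at $\pfr$. So $\theta(\afrb)=\sum_{\bfr_i\mid\afr_i}g(\bfrb)$, where $g(\bfrb)$ is the product over all $\pfr$ of the coefficient of $\prod_ix_i^{v_\pfr(\bfr_i)}$ in $G_\pfr$. Now $G_\pfr$ is a polynomial of degree at most $4$ with bounded coefficients. Its constant term is $\theta_{0,\pfr}\in(0,1)$, and its linear coefficients are $\theta_{1,\pfr}-\theta_{0,\pfr}\ll1/q$. With $b=\N(\bfr_1\bfr_2\bfr_3\bfr_4)$, it follows that
\begin{equation}\label{eq:g}
\sum_\bfrb\frac{|g(\bfrb)|}{b^{2/3}}\le\prod_\pfr\bigl(1+O(q^{-4/3})\bigr)\ll1.
\end{equation}
Setting all $x_i=1/q$, we find
\begin{equation}\label{eq:euler}
\sum_\bfrb\frac{g(\bfrb)}b=\prod_\pfr\Bigl(1+\frac4q-\frac4{q^2}-\frac1{q^3}\Bigr)\Bigl(1-\frac1q\Bigr)^4=\prod_\pfr\omega_\pfr.
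\end{equation}

After writing $\afr_i=\bfr_i\nfr_i$, the sum in the lemma becomes
\[
\sum_\bfrb\frac{g(\bfrb)}b\sum_{\substack{\nfr_1,\dots,\nfr_4\\(\log\N(\bfr_i\nfr_i))_i\in\Ks}}\frac1{\N(\nfr_1\nfr_2\nfr_3\nfr_4)}.
\]
In the inner sum, $(\log\N\nfr_i)_i$ is restricted to a convex subset of $[0,L]^4$ of volume $\vol\Ks+O(L^3\log b)$. We use (K4) to replace the four summations by integrations, one at a time. Each step costs $O(L^3)$, because the variable in question runs over an interval and each of the other three has total mass $O(L)$. So the inner sum is $\rho_K^4L^4/240+O(L^3\log(2b))$, and \eqref{eq:g} and \eqref{eq:euler} complete the proof.
\end{proof}

\begin{proof}[Proof of the Theorem]
We must prove \eqref{eq:goal}, whose left-hand side is $\sum_\afrb N_\afrb(B)$. By \eqref{eq:ai}, only types with all $a_i\ll B$ contribute, and by \eqref{eq:range} this range includes all types with $T\ge1$. We use Proposition~\ref{prop:type} for $T\ge1$ and \eqref{eq:smallT} for $T<1$. By Lemma~\ref{lem:sum} and $3\cdot240=5\cdot144$, the main terms add up to
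\[
\frac{\kappa\rho_K^4}{240}\Bigl(\prod_\pfr\omega_\pfr\Bigr)BL^4+O(BL^3)=\tfrac15c_{X,H}BL^4+O(BL^3).
\]
All remaining terms are bounded by a constant multiple of
\begin{equation}\label{eq:errors}
B\sum_{\afrb:\ a_i\ll B}\frac{\sigma(\afr)}a\min(T,T^{-1})^\eta+BL\sum_{\afrb:\ T\ge1}\frac1{a\sqrt{T'}}.
\end{equation}

Group the types according to the integers $n_i=\lfloor\log T_i\rfloor$, which are $O(L)$. Since $a_i=B^{1/5}T_i(T_1T_2T_3T_4)^{-2/5}$, each $a_i$ varies only by a bounded factor within a group. We have $\sigma(\afr)=\prod_i\sigma(\afr_i)$, and (K4) gives
\[
\sum_{\N\nfr\le Z}\sigma(\nfr)=\sum_{\N\nfr\le Z}\sum_{\efr\mid\nfr}\N\efr^{-1/2}\ll Z\sum_\efr\N\efr^{-3/2}\ll Z.
\]
So the sum of $\sigma(\afr)/a$ over any one group is $O(1)$.

For each integer $n$, there are $O(L^3)$ groups whose smallest $n_i$ equals $n$. For $n\ge0$, there are $O((n+1)L^2)$ groups with all $n_i\ge0$ whose second smallest $n_i$ equals $n$. Therefore, \eqref{eq:errors} is
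\[
\ll BL^3\sum_{n\in\ZZ}e^{-\eta|n|}+BL^3\sum_{n\ge0}(n+1)e^{-n/2}\ll BL^3.
\]
This proves \eqref{eq:goal}, and with it the Theorem.
\end{proof}

\end{document}
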